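\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$~\underline{#1}}

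\begin{document}

\title[The multiplication table in large dimensions]{An asymptotic formula for the multiplication table in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_k(N)$ be the number of products of $k$ positive integers up to $N$, and let $S_k(N)$ be the corresponding number when each integer has at most two prime factors. The latter has an exact expression in terms of lattice paths. We prove that there is an absolute constant $\fC>1$ such that, as $N\to\infty$,
\[ M_k(N)\sim \fC\,S_k(N)\qquad\text{whenever } k/(\log N)^3\to\infty, \]
and that this fails for $k\asymp(\log N)^3$. In particular, we obtain an asymptotic formula for the leading coefficient of the polynomial that gives $M_k(N)$ for large $k$. Sabuncu and T\'afula had determined this coefficient up to a factor $\exp(o(\sqrt N/\log N))$. We also approximate its logarithm by an explicit integral, with an error term governed by the zeros of $\zeta(s)$.
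\end{abstract}

\maketitle

\section{Introduction}
Write $[N]:=\{1,\ldots,N\}$ and $M_k(N):=\#\{x_1\cdots x_k: x_i\in[N]\}$. In 1955, Erd\H{o}s raised the question of estimating $M_2(N)$. Its order of magnitude was found by Ford \cite{For}, and that of $M_k(N)$ for each fixed $k$ by Koukoulopoulos \cite{Kou}. An asymptotic formula for $k=2$ has been announced by Green and Sawhney \cite{GS}. Here we prove an asymptotic formula when $k$ grows with $N$.

\subsection{The leading coefficient}
Let $P_N\subseteq\R^{\pi(N)}$ be the convex hull of the exponent vectors $(v_p(n))_{p\le N}$ of the integers $n\in[N]$. Limbach--Scheidweiler--Triesch \cite{LST} deduced from Khovanskii's theorem \cite{Kho} that $M_k(N)$ is eventually a polynomial in $k$, with leading term
\[ V_N\frac{k^{\pi(N)}}{\pi(N)!},\qquad V_N:=\pi(N)!\vol(P_N). \]
The main theorem of Sabuncu and T\'afula \cite[Theorem 1.2]{ST} states that
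\begin{equation}\label{ST}
\log V_N\sim 2\pi\frac{\sqrt N}{\log N}.
\end{equation}
This determines $M_k(N)$ up to a factor $\exp(o(\sqrt N/\log N))$, provided that $k$ is large enough in terms of $N$. Our aim is to replace that factor by $1+o(1)$, and to find how large $k$ has to be.

\subsection{A semiprime variant}
Define
\[ S_k(N):=\#\{x_1\cdots x_k: x_i\in[N],\ \Omega(x_i)\le2\text{ for all }i\}. \]
This table can be counted exactly. Put $d:=\pi(N)$ and $p_0:=1$, let $p_1<p_2<\cdots$ be the primes, and set
\[ \mathcal D_N:=\{(a,b)\in\Z^2: 0\le a\le b\le d,\ p_ap_b\le N\}. \]
Let $\Gamma_N$ be the set of paths in $\mathcal D_N$ from $(0,d)$ to the diagonal with unit steps to the right or down. Let $W_N:=|\Gamma_N|$, and let $r(\gamma)$ be the number of maximal runs of right steps in $\gamma$. Then
\begin{equation}\label{paths}
S_k(N)=\sum_{\gamma\in\Gamma_N}\binom{k+d-r(\gamma)}{d}.
\end{equation}
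Our main result says that the full table is larger only by a constant factor.

\begin{thm}\label{main}
There is an absolute constant $\fC>1$ with the following property. Let $N\to\infty$ and $k=k(N)\ge(\log N)^2$. Then
\[ M_k(N)\sim\fC\sum_{\gamma\in\Gamma_N}\binom{k+d-r(\gamma)}{d} \]
if and only if $k/(\log N)^3\to\infty$.
\end{thm}

The constant is $\fC=\lim_{Y\to\infty}\lim_{X\to\infty}C_{Y,X}$, where $C_{Y,X}$ is the explicit average of volume ratios in \eqref{CYX}. We have no closed form for it. Taking $k$ very large gives the following.

\begin{cor}\label{corV}
We have $V_N\sim\fC\,W_N$.
\end{cor}

Pascal's recursion computes $W_N$ with $O(N)$ additions. Since $r(\gamma)\le\pi(\sqrt N)$, Theorem \ref{main} also gives
\[ M_k(N)\sim\fC\,W_N\binom{k+d}{d}\qquad\text{when }\frac{k(\log N)^2}{N^{3/2}}\to\infty. \]
We obtain no asymptotic formula for $k\ll(\log N)^3$, where the first question is the following.

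\begin{prob}
Does $M_k(N)/S_k(N)$ converge when $k\sim c(\log N)^3$, and if so, to which function of $c$?
\end{prob}

\subsection{Estimating $V_N$}
Corollary \ref{corV} leads to a sharp form of \eqref{ST}. Put
\[ I(N):=\int_2^{N/2}\log\bigg(1+\frac{N\log x}{x^2\log(N/x)}\bigg)\frac{\mathrm dx}{\log x}. \]

\begin{thm}\label{logV}
For some $c>0$, we have $\log V_N=I(N)+O(\sqrt N e^{-c\sqrt{\log N}})$. In particular,
\[ \log V_N=\sqrt N\bigg(\frac{2\pi}{\log N}+\frac{4\pi}{(\log N)^2}+\frac{16\pi+\pi^3}{(\log N)^3}+O\bigg(\frac1{(\log N)^4}\bigg)\bigg). \]
Moreover, for $\frac12\le\Theta<1$, the estimate
\[ \log V_N=I(N)+O(N^{\Theta/2}\log N) \]
holds if and only if $\zeta(s)$ has no zeros with $\Re s>\Theta$.
\end{thm}

Thus the error term $O(N^{1/4}\log N)$ is equivalent to the Riemann hypothesis. The zero-free half-plane $\Re s>7/8$ of the recent preprint \cite{OAI}, which we do not use elsewhere, gives $O(N^{7/16}\log N)$.

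As in \cite{ST}, the proof of Theorem \ref{main} starts by separating the primes at $\sqrt N$. Membership in the semiprime table then says that a certain walk stays nonnegative. A factor with three or more primes lowers this barrier in one place and raises it in another. We show that the logarithm of the number of walks is a concave function of the barrier, and we estimate its gradient, which plays the role of the Lagrange multipliers of \cite{ST}. Except at bounded primes, raising the barrier costs much more than lowering it gains. The bounded primes produce the constant $\fC$. Each of the roughly $(\log N)^2$ dyadic shapes of a product of three large primes contributes a proportion of about $(k\log N)^{-1/2}$, which accounts for the threshold.

\begin{ntt}
We write $L:=\log N$, $\ell(x):=x/\max(1,\log x)$ and $\Li(x):=\int_1^x\ell(t)\dd t/t$. The function $\Omega(n)$ counts prime factors with multiplicity. The sets counted by $M_k(N)$ and $S_k(N)$ are $\cM$ and $\cS$. The simplex $\Delta_j$ is the convex hull of the origin and the exponent vectors of the primes up to $j$. The symbols $\vee$ and $\wedge$ denote pointwise maximum and minimum. Throughout, $N$ is large.
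\end{ntt}

\section{A semiprime variant}
Formula \eqref{paths} is a case of a known description of the Hilbert functions of algebras generated by strongly stable sets of quadratic monomials; see Conca \cite{Con} and Fr\"oberg--Nicklasson \cite[\S2]{FN}. We include the short proof.

\begin{lem}\label{pathlem}
Formula \eqref{paths} holds. In particular, $S_k(N)\sim W_Nk^d/d!$ as $k\to\infty$.
\end{lem}
\begin{proof}
Write $m=p_{a_1}\cdots p_{a_k}p_{b_k}\cdots p_{b_1}$ with nondecreasing indices. In any pairing of these factors, one of the $i$ largest has a partner outside the $i-1$ smallest. Hence $m\in\cS$ if and only if $(a_i,b_i)\in\mathcal D_N$ for all $i$.

Join the points $(0,d),(a_1,b_1),\ldots,(a_k,b_k)$, each time going first down and then right, and finish by going down to the diagonal. This gives a path in $\Gamma_N$. A given $\gamma$ arises from exactly those multisets of $k$ of its $d+1$ vertices which contain the endpoint of every maximal run of right steps. There are $\binom{k+d-r(\gamma)}d$ of these.
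\end{proof}

\begin{prop}\label{Wasymp}
Let $E(x)$ be either $xe^{-c\sqrt{\log x}}$ with $c>0$, or $x^\Theta\log 2x$ with $\frac12\le\Theta<1$. If $\pi(x)=\Li(x)+O(E(x))$, then $\log W_N=I(N)+O(E(\sqrt N))$.
\end{prop}
\begin{proof}
Put $F(x):=\log(1+\ell(N/x)/\ell(x))$ and $\Phi(a,b):=a\log(1+b/a)+b\log(1+a/b)$. Then
\[ I(N)+O(L)=\int_1^NF\dd\Li=\int_1^{\sqrt N}\Phi(\ell(x),\ell(N/x))\frac{\mathrm dx}x. \]

\step{Upper bound.}
The function $\omega:=e^{-F}$ is increasing, and $\omega(x)+\omega(N/x)=1$. So $\sum_p\omega(p)v_p(m)\le k$ for $m\in\cS$. Counting the lattice points of this simplex as $k\to\infty$ gives
\begin{equation}\label{Wupper}
\log W_N\le\sum_{p\le N}F(p),
\end{equation}
also for real $N$. Since $F'(x)\ll x^{-1}\min(1,(\sqrt N/x)^{3/2})$, partial summation shows that the sum is $I(N)+O(E(\sqrt N))$.

\step{Lower bound.}
Let $\delta(x):=C_1E(x)/\ell(x)$ with $C_1$ a large constant. Fix $x_0$ so large that $\delta$ is small and decreasing on $[x_0,\infty)$, and put
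\[ x_{j+1}:=x_j(1+\delta(x_j)),\qquad a_j:=\lfloor\Li(x_j)\rfloor,\qquad b_j:=\lfloor\Li(N/x_j)\rfloor. \]
For $x_j\le\sqrt N$ we have $\delta(x_j)\ge\delta(N/x_j)$, so the hypothesis gives $a_j\le\pi(x_{j+1})$ and $b_{j+1}\le\pi(N/x_j)$. Let $J$ be maximal with $x_{J+3}\le\sqrt N$. For $1\le j\le J$ we have $p_{a_j}p_{b_{j+2}}\le N$, so every path from $(a_{j-1},b_{j+2})$ to $(a_j,b_{j+3})$ stays in $\mathcal D_N$. Any concatenation of such paths extends to an element of $\Gamma_N$. With $\alpha_j:=a_j-a_{j-1}$ and $\beta_j:=b_{j+2}-b_{j+3}$, it follows that
\[ \log W_N\ge\sum_{j=1}^J\log\binom{\alpha_j+\beta_j}{\alpha_j}=\sum_{j=1}^J\Phi(\alpha_j,\beta_j)+O(JL). \]
Here $J\ll N^{1/4}$, so $JL\ll E(\sqrt N)$. Since $\delta^2\ell\gg1$, for $x\in[x_{j-1},x_j]$ we have
\[ \alpha_j=(1+O(\delta(x)))\,\ell(x)\log\frac{x_j}{x_{j-1}},\qquad \beta_j=(1+O(\delta(x)))\,\ell(N/x)\log\frac{x_j}{x_{j-1}}. \]
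The function $\Phi$ is increasing and homogeneous of degree one, so
\[ \sum_{j=1}^J\Phi(\alpha_j,\beta_j)=\int_{x_0}^{x_J}(1+O(\delta(x)))\,\Phi(\ell(x),\ell(N/x))\frac{\mathrm dx}x. \]
As $\Phi(\ell(x),\ell(N/x))\ll\ell(x)\log(2N/x^2)$, this is $I(N)+O(E(\sqrt N))$.
\end{proof}

\begin{prop}\label{converse}
Let $\frac12<\theta<1$. If $\log W_N\ge I(N)-O(N^{\theta/2})$, then $\zeta(s)\neq0$ for $\Re s>\theta$.
\end{prop}
\begin{proof}
The hypothesis extends to real $N=e^{2T}$. With $v:=\log x-T$ and $G(v):=\log(1+e^{-2v})$, the logarithm in the definition of $I(N)$ equals
\begin{equation}\label{kernel}
G(v)+\log\frac{T-v\tanh v}{T-v}=G(v)+\int_0^\infty e^{-rT}\psi_r(v)\dd r,\qquad \psi_r(v):=\frac{e^{rv}-e^{rv\tanh v}}r.
\end{equation}
Note that $|\psi_r(v)|\le|v|(1-\tanh v)e^{r|v|}$. Let $\mathrm d\nu:=\mathrm d\pi(x)-\mathrm dx/\log x$ on $[2,\infty)$, and for real $T$ set
\[ D(T):=\int\bigg(G(v)+\int_0^{1-\theta}e^{-rT}\psi_r(v)\dd r\bigg)\mathrm d\nu(x). \]
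The measure $|\nu|$ has mass $O(e^{T+v})$ on each unit interval in $v$. Hence, for large $T$, discarding $r>1-\theta$ changes the integral over $x\le N/2$ by $O(e^{\theta T})$, and the range $x>N/2$ contributes $O(T)$ to $D(T)$. By \eqref{Wupper} and the hypothesis, $D(T)\ge-O(e^{\theta T})$ for $T\ge0$. For $T\le0$, the same bounds give $D(T)\ll(1+|T|)e^{2\theta T}$.

Write $\widehat\psi(s):=\int_\R\psi(v)e^{sv}\dd v$ and $Q(s):=\int x^{-s}\dd\nu$. For $1<\Re s<2\theta$, Fubini's theorem gives
\begin{equation}\label{laplace}
\int_\R D(T)e^{-sT}\dd T=\widehat G(s)Q(s)+\int_0^{1-\theta}\widehat\psi_r(s+r)Q(s+r)\dd r.
\end{equation}
Here $\widehat G(s)=\pi/(s\sin(\pi s/2))$. The function $\widehat\psi_r(s+r)$ is holomorphic in $0<\Re s<2\theta$, and locally bounded there uniformly in $r$. Also $Q(s)-\log((s-1)\zeta(s))$ is holomorphic in $\Re s>\frac12$. So the right side of \eqref{laplace} has no singularity on the real segment $(\theta,2\theta)$.

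By Landau's theorem \cite[Lemma 15.1]{MV}, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. Applied to $D(T)+Ce^{\theta T}$ on $T\ge0$, this shows that the left side of \eqref{laplace} is holomorphic in $\theta<\Re s<2\theta$.

Suppose that $\rho$ is a zero with $\Re\rho>\theta$, chosen rightmost on its horizontal line, and let $s\to\rho$ from the right. The first term on the right of \eqref{laplace} is unbounded. The second stays bounded, because a logarithmic singularity is integrable. This is a contradiction.
\end{proof}

\section{Estimating $M_k(N)$}
From now on we replace $N$ by $N+\frac12$, which changes none of the sets being counted. A prime $p\le N$ is \emph{small} if $p<\sqrt N$, and \emph{large} otherwise. Its \emph{position} is $\min(p,N/p)$. The $d$ positions are distinct points of $(1,\sqrt N)$.

\subsection{Slots and walls}
Define functions on $[1,\sqrt N]$ by
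\[ \chi_t:=\mathbf 1_{[1,t]}\quad(1\le t\le\sqrt N),\qquad \chi_t:=2-\chi_{N/t}\quad(\sqrt N<t\le N). \]
They increase with $t$, and $\chi_a+\chi_b\le2$ whenever $ab\le N$. A \emph{wall} is a finite integer combination of the $\chi_t$. A \emph{state} is a pair $(m,K)$, where $K\in\Z$ and $m$ is a product of primes up to $N$. Its \emph{slack} is the function
\[ H:=K-\sum_pv_p(m)\chi_p. \]
Let $U^-(I)$ and $U^+(I)$ count, with multiplicity, the small and the large prime factors of $m$ with position in $I$. Putting $h:=H(\sqrt N)$, we have
\begin{equation}\label{slack}
H(t)=h+U^+[t,\sqrt N)-U^-[t,\sqrt N),\qquad K=h+2U^+[1,\sqrt N).
\end{equation}

We identify an integer $m$ with the state $(m,2k)$. If $h\ge0$, we give $m$ one \emph{slot} of size $N/q$ for each large prime factor $q$, and $h$ slots of size $\sqrt N$. The latter come in pairs, one pair for each of the $k$ factors that has no large prime. Then $H(t)$ is the number of slots of size at least $t$, minus the number of small prime factors of size at least $t$. Greedy matching shows that $m\in\cS$ if and only if $H\ge0$.

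For an integer $2\le Y<\sqrt N$, let $\cM_Y$ be the set of $m$ with $h\ge0$ whose small prime factors can be distributed among the slots as follows: the product in each slot is at most the size of the slot, and is either a prime or at most $Y$. Thus
\[ \cS=\cM_2\subseteq\cM_3\subseteq\cdots\subseteq\cM. \]

\begin{lem}\label{merge}
Put $g_{a,b}:=\chi_a+\chi_b-\chi_{ab}$.
\begin{enumerate}
\item[(i)] For each $m\in\cM$ there is a multiset $\mathcal T(m)$ of pairs of integers $(a,b)$, with $a$ prime, $a\le b$ and $ab^2\le N$, such that $H+\sum_{\mathcal T(m)}g_{a,b}\ge0$. For each $y\ge2$, at most $3k\log y$ of these pairs have $b\le y$.
\item[(ii)] If $H+\sum g_{a,b}\ge0$ for some multiset of pairs of integers $a,b\ge2$ with $ab\le Y<\sqrt N$, then $m\in\cM_Y$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $m=x_1\cdots x_k$ with $x_i\le N$. Deal the prime factors of $x_i$, in decreasing order, onto two piles, always choosing a pile with the smaller product. Record $(a,b)$ when the prime $a$ is put on a nonempty pile with product $b$. The other pile then has product at least $b$, so $ab^2\le N$.

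The expression $\sum_pv_p(x_i)\chi_p-\sum g_{a,b}$ telescopes to the sum of $\chi_n$ over the final products $n$ of the nonempty piles. It is therefore at most $2$, and we sum over $i$. Each of the $2k$ piles records at most $\log y/\log 2$ pairs with $b\le y$.

(ii) Regard the small prime factors as items. For each pair, add an item of size $ab$, and inside it two slots of sizes $a$ and $b$. The hypothesis says that $h\ge0$ and that, for every $t$, there are at least as many slots as items of size at least $t$. So the items fit into distinct slots. An added slot is strictly smaller than the item containing it, so every prime is nested inside an original slot. By induction on size, the primes inside an added item have product at most $ab\le Y$.
\end{proof}

\subsection{The cost of moving a wall}
We let the dimension fluctuate and condition on it later, as is customary for random partitions \cite{Fri}. Let $\lambda>0$, give the state $(m,K)$ the weight $e^{-\lambda K}$, and write $Z(\cA)$ for the total weight of a set $\cA$. For a wall $f$, put
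\[ \cE(f):=\{(m,K):H+f\ge0\},\qquad Z(f):=Z(\cE(f)). \]
This weight is finite because $H(1)=K-\Omega(m)$, and it satisfies $Z(f+1)=e^\lambda Z(f)$. We write $\P_f$ and $\E_f$ for probability and expectation under the normalized weight on $\cE(f)$.

Let $\langle\cdot\rangle_f$ be the linear functional on walls determined by
\[ \langle\chi_t\rangle_f:=\log\frac{Z(f)}{Z(f-\chi_t)}\qquad(1\le t\le\sqrt N), \]
and set $w_f(t):=\langle\chi_t\rangle_f$ for $1\le t\le N$. Then $w_f$ is nonnegative and nondecreasing, and $w_f(t)+w_f(N/t)=2\lambda$. On $[1,\sqrt N]$ it is a left-continuous step function. We omit the subscript $f$ when it is clear.

We use the following case of the Ahlswede--Daykin theorem \cite{AD}. If a weight $\mu$ on a sublattice of $(\Z^n,\vee,\wedge)$ satisfies $\mu(x)\mu(y)=\mu(x\vee y)\mu(x\wedge y)$, then all subsets $\cA,\cB$ satisfy
\begin{equation}\label{AD}
\mu(\cA)\mu(\cB)\le\mu(\cA\vee\cB)\,\mu(\cA\wedge\cB).
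\end{equation}
Here $\cA\vee\cB:=\{x\vee y:x\in\cA,\ y\in\cB\}$, and similarly for $\wedge$. The next lemma expresses the fact that $\log Z$ is L-concave in the sense of Murota \cite{Mur}, and its proof is standard in that theory. Compare also Speyer's theorem on marginals of L-convex sets, quoted in \cite[Theorem 3.8]{LN}.

\begin{lem}\label{concave}
For all walls $f$ and $g$,
\begin{equation}\label{tangent}
Z(f+g)\le Z(f)\,e^{\langle g\rangle_f}.
\end{equation}
If $g$ and $g'$ are nonincreasing walls, then
\begin{equation}\label{submult}
Z(f+g+g')\,Z(f)\le Z(f+g)\,Z(f+g').
\end{equation}
\end{lem}
\begin{proof}
By \eqref{slack}, a state is determined by its slack. The slacks are the integer-valued, left-continuous step functions which rise only at positions of small primes and fall only at positions of large primes. They form a sublattice of $\Z^{d+1}$ on which $K$ is linear. So \eqref{AD} gives
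\begin{equation}\label{super}
Z(f_1)Z(f_2)\le Z(f_1\vee f_2)Z(f_1\wedge f_2).
\end{equation}
The choice $f_1=f+\chi_s+\chi_t$, $f_2=f+1$ proves \eqref{submult} for $g=\chi_s$ and $g'=\chi_t$, where $s,t\le\sqrt N$. Since $f$ is arbitrary and constants factor out, the general case follows by telescoping.

Put $\psi(g):=\log(Z(f+g)/Z(f))-\langle g\rangle_f$. This function is supermodular by \eqref{super}, and is unchanged when a constant is added to $g$. It vanishes at $0$ and at $-\chi_t$ for $t\le\sqrt N$. If $\mathbf 1_S$ is a wall, $S\subseteq[1,s]$ and $s<t\le\sqrt N$, then
\[ \psi(-\mathbf 1_{S\cup(s,t]})+\psi(-\chi_s)\le\psi(-\mathbf 1_S)+\psi(-\chi_t). \]
By induction on the number of intervals, $\psi(-\mathbf 1_S)\le0$ for every wall $\mathbf 1_S$. Now let $g$ be nonconstant, normalized so that $\min g=-1$. Then
\[ \psi(g)\le\psi(g\vee0)+\psi(g\wedge0)\le\psi(g\vee0). \]
Induction on $\max g-\min g$ gives $\psi\le0$, which is \eqref{tangent}.
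\end{proof}

Put $\phi(z):=1/(e^z-1)$. We record three consequences of \eqref{tangent}. First, dividing $m$ by $c$ shows that
\begin{equation}\label{divide}
\P_f(c\mid m)=\frac{Z(f-\sum_pv_p(c)\chi_p)}{Z(f)}\le\prod_pe^{-v_p(c)w(p)}.
\end{equation}

Second, let $\mathcal Q$ be a set of $n\ge1$ primes, and let $U:=\sum_{p\in\mathcal Q}v_p(m)$. Then
\begin{equation}\label{means}
\E_fU\le n\phi(z)\ \text{ if }w\ge z\text{ on }\mathcal Q,\qquad \E_fU\ge(n-1)\phi(z)-1\ \text{ if }w\le z\text{ on }\mathcal Q.
\end{equation}
The first bound follows from \eqref{divide}. For the second, let each state $(m,K)\in\cE(f)$ send $(v_p(m)+1)/(U+1)$ times its weight to $(mp,K)$, for every $p\in\mathcal Q$. No state receives more than its own weight, and all recipients lie in $\cE(f+\chi_{\max\mathcal Q})$. Hence $\E_f\frac{U+n}{U+1}\le e^z$, and Jensen's inequality gives the claim.

Third, if $I\subseteq[1,\sqrt N]$ is an interval $(s,t]$ or $[1,t]$, then for integers $j\ge1$,
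\begin{equation}\label{contact}
\P_f\Big(\min_I(H+f)\ge j\Big)\le e^{-j\langle\mathbf 1_I\rangle},\qquad\text{so that}\qquad\langle\mathbf 1_I\rangle\,\E_f\min_I(H+f)\le1.
\end{equation}

These facts suffice to estimate $w$. Set
\[ \kappa:=d\,\phi(2\lambda),\qquad \xi(t):=\frac t{\sqrt{\kappa\log t}}. \]

\begin{lem}\label{gradient}
Suppose that $\kappa\ge L^{3/2}$ and $|f|\le1$. There is an absolute constant $t_0$ such that, for $t_0\le t\le\sqrt N$,
\begin{equation}\label{wsize}
e^{w(t)}(e^{w(t)}-1)\asymp\xi(t)^2,\qquad w(t)-w(t/1.1)\gg\min(1,w(t))\asymp\min(1,\xi(t)^2).
\end{equation}
Consequently,
\begin{align}
e^{w(t)}&\asymp1+\xi(t),\quad w(t)\ll\xi(t)^2&&\text{for }2\le t\le\sqrt N,\label{wsmall}\\
e^{w(t)}&\asymp\xi(t)&&\text{if }2\le t\le N^{2/3}\text{ and }\xi(t),\,\xi(N/t)\gg1.\label{wlarge}
\end{align}
\end{lem}
\begin{proof}
The function $R(z):=\phi(2\lambda-z)/\phi(z)$ increases from $0$ to $1$ on $[0,\lambda]$, where it satisfies
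\begin{equation}\label{Rfacts}
e^z(e^z-1)=R(z)(e^{2\lambda}-e^z)\asymp R(z)\frac d\kappa,\qquad(\log R)'(z)\le2+\frac2z.
\end{equation}
Put $\varrho(t):=\ell(t)/\ell(N/t)$ and $\eps:=10^{-3}$, and note that $\varrho(t)d/\kappa\asymp\xi(t)^2$. We will show that
\begin{equation}\label{Rclaim}
|R(w(t))/\varrho(t)-1|\le6\eps\qquad(t_0/2\le t\le\sqrt N).
\end{equation}
Since $\varrho(t)\ge1.1\varrho(t/1.1)$, this and \eqref{Rfacts} give \eqref{wsize}. Then \eqref{wsmall} follows, by monotonicity when $t<t_0$. For \eqref{wlarge} with $t>\sqrt N$, use $e^{w(t)}=(1+d/\kappa)e^{-w(N/t)}$ and $d/\kappa\asymp\xi(t)\xi(N/t)$.

Suppose that \eqref{Rclaim} fails at $t$. Define $z\in(0,\lambda)$ by $R(z)=(1\pm5\eps)\varrho(t)$, taking the sign of $R(w(t))-\varrho(t)$. Put $\Lambda:=\ell(t)\phi(z)$, so that $\ell(N/t)\phi(2\lambda-z)=(1\pm5\eps)\Lambda$. By \eqref{Rfacts},
\[ |w(t)-z|\gg\min(1,z),\qquad \Lambda\min(1,z)\asymp\ell(t)e^{-z}\asymp\min\big(\ell(t),\sqrt{\kappa/\log t}\big). \]
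The last quantity is as large as we wish once $t_0$ and $N$ are large. To reach a contradiction, it is therefore enough to prove $|w(t)-z|\ll1/\Lambda$.

\step{The case $w(t)>z$.}
Since $t^2/N\le\varrho(t)<1/(1+6\eps)$, we have $te^\eps\le\sqrt N$. Let $J:=\{s\le\sqrt N:w(s)>z\}$. For $u\in J$ with $u\le t$, put $I_u:=J\cap(ue^{-\eps^2},u]$. By \eqref{slack} and the constraint $H+f\ge0$ at $ue^\eps$,
\[ \min_{I_u}(H+f)\ge U^+[u,ue^\eps)-U^-\big(J\cap(ue^{-\eps^2},ue^\eps)\big)-2. \]
By the prime number theorem, the first term involves at least $(1-\eps)\eps\ell(N/u)+1$ primes, and $w\le2\lambda-z$ at each of them. The second involves at most $(1+2\eps)\eps\ell(t)$ primes, at which $w\ge z$. As $\ell(N/u)/\ell(N/t)\ge\sqrt{t/u}$, \eqref{means} gives
\[ \E_f\min_{I_u}(H+f)\ge\eps\Lambda\Big((1-\eps)(1+5\eps)\sqrt{t/u}-(1+2\eps)\Big)-3\gg\Lambda\sqrt{t/u}. \]
The intervals $I_u$ with $u=te^{-j\eps^2}\in J$, $j\ge0$, partition $J\cap[1,t]$. So \eqref{contact} yields
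\[ w(t)-z\le\sum_u\langle\mathbf 1_{I_u}\rangle\ll1/\Lambda. \]

\step{The case $w(t)<z$.}
Now let $J:=\{s:w(s)<z\}=[1,s_0]$. Choose $s_1\in(s_0,\sqrt N]$ such that $(s_0,s_1]$ contains no position. For $t\le u<s_1$, put $I_u:=(u,\min(ue^{\eps^2},s_1)]$. The constraint at $ue^{-\eps}$ gives
\[ \min_{I_u}(H+f)\ge U^-[ue^{-\eps},u]-U^+\big(J\cap[ue^{-\eps},ue^{\eps^2})\big)-2. \]
The first term involves at least $(1-\eps)\eps\ell(u)+1$ primes, with $w\le z$. The second involves at most $(1+2\eps)\eps\ell(N/t)$ primes, with $w\ge2\lambda-z$. Hence
\[ \E_f\min_{I_u}(H+f)\ge\eps\Lambda\Big((1-\eps)\sqrt{u/t}-(1+2\eps)(1-5\eps)\Big)-3\gg\Lambda\sqrt{u/t}. \]
Summing \eqref{contact} over $u=te^{j\eps^2}<s_1$, $j\ge0$, we get $z-w(t)\le w(s_1)-w(t)\ll1/\Lambda$.
\end{proof}

\subsection{Fixing the dimension}
We continue to assume $\kappa\ge L^{3/2}$. Put $\sigma^2:=\kappa(1+\kappa/d)$, so that $\sigma=o(\kappa)$.

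Call a set of states \emph{stable} if, for each prime $q\in(N/2,N]$, it contains $(m,K)$ exactly when it contains $(mq,K+2)$. Every slack is nonincreasing on $[1,2]$, so $\cE(f)$ is stable whenever $f$ is constant on $[1,2]$.

Under the normalized weight on a stable set, $U_0:=U^+[1,2)$ is independent of $K-2U_0$. It is a sum of $(\frac12+o(1))d$ independent geometric variables, each with mean $\kappa/d$ and variance $\sigma^2/d$. By Stirling's formula,
\begin{equation}\label{local}
\P(U_0=j)\ll1/\sigma\ \text{ for all }j,\qquad \P(U_0=j)\gg1/\sigma\ \text{ for integers }j=\E U_0+O(\sigma).
\end{equation}

\begin{lem}\label{moments}
Let $f$ be a wall which is constant on $[1,2]$, with $|f|\le1$. Under $\P_f$ the following hold.
\begin{enumerate}
\item[(i)] We have $\E K\sim2\kappa$ and $\Var K\ll\sigma^2$. In probability, $h/\kappa\to0$ and $U^+[j,\sqrt N)/\kappa\to1/j$ for each fixed $j\ge1$.
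\item[(ii)] If $2k=\E K+O(\sigma)$, then $\P(K=2k)\asymp1/\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q$ be a large prime with position $t$. By \eqref{divide} and $\chi_q\le2$,
\[ \frac\kappa d\le\E v_q(m)\le\phi(w(q))=\frac\kappa d\cdot\frac{e^{w(t)}}{1-(\kappa/d)(e^{w(t)}-1)}. \]
The last denominator is at least $\frac12$. By \eqref{wsmall}, the right side is $(1+o(1))\kappa/d$ for bounded $t$. Summing it over $t\ge y\ge2$ in dyadic ranges gives $O(\kappa/y+\sqrt{\kappa L})$. Hence $\E U^+[j,\sqrt N)\sim\kappa/j$.

By \eqref{submult} and \eqref{divide}, the exponents of distinct large primes have nonpositive covariance, and $\E v_q(m)^2\le\phi(w(q))+2\phi(w(q))^2$. Since $\phi(w(q))\le\phi(\lambda)\ll1+\kappa/d$, we get $\Var U^+[j,\sqrt N)\ll\sigma^2$.

Next let $I:=(\sqrt N/2,\sqrt N]$, let $n$ be the number of primes in $I$, and put $U:=U^-(I)$. We have $\phi(\lambda)^2\asymp\sigma^2/d$, so $n\phi(\lambda)\asymp\sigma/\sqrt L\gg1$. By \eqref{wsize}, $\phi(w)\asymp\phi(\lambda)$ on $I$. Thus \eqref{divide} gives
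\begin{equation}\label{Usq}
\E U^2\ll(n\phi(\lambda))^2\ll\sigma^2.
\end{equation}
Also $-1\le h\le\min_I(H+f)+U+1$, and $\langle\mathbf 1_I\rangle\gg\min(1,\lambda)\gg1/\sigma$. So \eqref{contact} and \eqref{Usq} give $\E h^2\ll\sigma^2$. Part (i) now follows from \eqref{slack}.

For (ii), the maps $(m,K)\mapsto(mp,K+1)$ with $p\in I$ send $\cE(f)$ into itself. The counting argument used for \eqref{means} gives
\[ \P(K\text{ even})\ge e^{-\lambda}\,\E\Big(\mathbf 1_{K\text{ odd}}\,\frac{U+n}{U+1}\Big). \]
By \eqref{Usq}, with probability at least $\frac34$ we have $\frac{U+n}{U+1}\gg1+1/\phi(\lambda)=e^\lambda$. Hence $\P(K\text{ even})\gg1$. By Chebyshev's inequality, with probability $\gg1$ the variable $K-2U_0$ is even and within $O(\sigma)$ of its mean. Now apply \eqref{local}.
\end{proof}

For the rest of the paper, let $k\ge L^2$. By Lemma \ref{moments}(i) and continuity, we can choose $\lambda$ so that $\E_0K=2k$ and $\kappa\sim k$. By \eqref{local} and Lemma \ref{moments}(ii), every stable set $\cA$ then satisfies
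\begin{equation}\label{transfer}
\#\{m:(m,2k)\in\cA\}\ll\frac{Z(\cA)}{Z(0)}\,|\cS|.
\end{equation}
From here on, $w$ and $\langle\cdot\rangle$ without a subscript refer to $f=0$.

\subsection{Asymptotics for $\cM_Y$ and $\cM$}
We first treat the bounded primes.

\begin{prop}\label{truncated}
For each fixed integer $Y\ge2$, the ratio $|\cM_Y|/|\cS|$ tends to a constant $C_Y$ as $N\to\infty$, uniformly for $k\ge L^2$. Moreover, $C_4>1$.
\end{prop}
\begin{proof}
Let $m$ be uniform in $\cS$, and put $n_j:=U^+[j,j+1)$. By \eqref{transfer} and Lemma \ref{moments}(i), for fixed $j,X\ge2$ we have, with probability $1-o(1)$,
\begin{equation}\label{typical}
n_j/k=1/(j^2+j)+o(1),\qquad H(X+1)/k\le1/X.
\end{equation}

\step{Counting fibers.}
Fix the exponents of all primes above $Y$. They occur in an element of $\cM_Y$, or of $\cS$, exactly when $H\ge0$ on $[Y+1,\sqrt N]$. The small primes above $Y$ leave $H(Y+1)$ slots of size at least $Y+1$ free. So the possible $Y$-smooth parts in $\cM_Y$ are the products of $n_j$ elements of $[j]$, for each $2\le j\le Y$, and $H(Y+1)$ further elements of $[Y]$. In $\cS$, these elements must be primes or $1$.

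The map $u\mapsto\lfloor u/Y\rfloor$ on exponent vectors sends the first fiber into the second. The ratio of their sizes is therefore at most $Y^{\pi(Y)}$.

For any $N_j\ge0$, the exponent vectors of the products with $N_j$ factors from each $[j]$ lie in $\sum N_jP_j$. They include every lattice point of $\sum\max(N_j-j,0)P_j$: as in \cite{LST}, round the coefficients up and pass to a divisor. The same holds with $\Delta_j$ for the second fiber. Counting lattice points and using \eqref{typical}, we get
\[ \frac{|\cM_Y|}{|\cS|}=\E\,r_Y\Big(\frac{H(Y+1)}k\Big)+o(1),\qquad r_Y(s):=\frac{\vol\big(sP_Y+\sum_{j=2}^YP_j/(j^2+j)\big)}{\vol\big(s\Delta_Y+\sum_{j=2}^Y\Delta_j/(j^2+j)\big)}. \]
The argument of $r_Y$ lies in $[0,2]$. On this interval $r_Y$ is a ratio of positive polynomials, hence Lipschitz. Also $\min_{[0,2]}r_4>1$, because $P_4\supsetneq\Delta_4$.

\step{Convergence.}
Let $p^*$ be the least prime above $Y$, and fix an integer $X\ge p^*$. Let $\cB_s$ be the polytope of nonincreasing vectors $(a_p)_{p\le X}$ with
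\[ 0\le a_p\le\frac1p-\frac1{X+1}+s. \]
Condition on exponents of the primes above $X$ for which \eqref{typical} holds for all $2\le j\le X$, and put $s:=H(X+1)/k\le1/X$. The vector $a_p:=U^-[p,X]/k$ is then asymptotically uniform on $\cB_s$, and
\[ \frac{H(Y+1)}k=\frac1{Y+1}-\frac1{X+1}+s-a_{p^*}+o(1). \]

Both pairs $(\cA,\cB)=(\cB_0,\cB_s)$ and $(\cB_s,\cB_0+(s,\ldots,s))$ satisfy $\cA\wedge\cB\subseteq\cA$ and $\cA\vee\cB\subseteq\cB$. Applying \eqref{AD} on fine grids gives Holley's inequality \cite{Hol} in the form
\[ \vol(\cA\cap\{a_{p^*}>t\})\vol(\cB)\le\vol(\cA)\vol(\cB\cap\{a_{p^*}>t\})\qquad(t\in\R). \]
So the quantiles of $a_{p^*}$ on $\cB_s$ and on $\cB_0$ differ by at most $s$. It follows that $|\cM_Y|/|\cS|=C_{Y,X}+O_Y(1/X)+o(1)$, where
\begin{equation}\label{CYX}
C_{Y,X}:=\frac1{\vol(\cB_0)}\int_{\cB_0}r_Y\Big(\frac1{Y+1}-\frac1{X+1}-a_{p^*}\Big)\dd a.
\end{equation}
This number does not depend on $N$ or $k$. Letting $N\to\infty$ and then $X\to\infty$ proves the proposition, with $C_Y=\lim_XC_{Y,X}$.
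\end{proof}

The next two propositions decide when $\cM_Y$ accounts for almost all of $\cM$.

\begin{prop}\label{tail}
If $k/L^3\to\infty$, then $|\cM|\ll|\cS|$ and
\[ \lim_{Y\to\infty}\limsup_{N\to\infty}\frac{|\cM\setminus\cM_Y|}{|\cS|}=0. \]
\end{prop}
\begin{proof}
Let $\eta:=1.1$. A pair $(a,b)$ as in Lemma \ref{merge}(i) has \emph{type} $\theta=(i,j)$ if $\eta^{i-1}<a\le\eta^i$ and $\eta^{j-1}<b\le\eta^j$. For each type that occurs, let $A$ be the largest prime up to $\eta^i$, and put
\[ B:=\eta^j,\qquad T:=\eta^{i+j-2},\qquad T':=\min(T,\sqrt N),\qquad g_\theta:=\chi_A+\chi_B-\chi_T. \]
Then $g_{a,b}\le g_\theta\le\chi_A$. From $2\le a\le b$ and $ab^2\le N$ we obtain
\[ A\le B,\qquad A\ll N^{1/3},\qquad AB\asymp T\le N^{2/3},\qquad N/T\gg B,\qquad T'\ge1.1B. \]
Put $\beta:=w(T)-w(B)$ and $\gamma_\theta:=\beta-w(A)=-\langle g_\theta\rangle$. We consider the types with $B>y_0$, where $y_0\ge t_0$ is a large absolute constant and a power of $\eta$. By \eqref{wsize}, $\beta\gg\min(1,\xi(T')^2)$.

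\step{Claim.}
There are integers $D_\theta\ge1$ such that the numbers $\eps_\theta:=(D_\theta-1)w(A)+e^{-D_\theta\gamma_\theta}$ satisfy
\begin{equation}\label{types}
\sum_{\theta:\,B>y}\eps_\theta\ll\eps(y):=y^{-1/10}+L\kappa^{-1/3}\qquad(y\ge y_0).
\end{equation}

Suppose first that $\xi(B)\ge1$. Then $\beta\gg1$, and $e^{-\beta}\asymp1/A$ by \eqref{wlarge}. If $A\ge\kappa^{1/3}$, take $D_\theta=1$. By \eqref{wsmall},
\[ \eps_\theta\ll\frac{1+\xi(A)}A=\frac1A+\frac1{\sqrt{\kappa\log A}}. \]
If $A<\kappa^{1/3}$, then $w(A)=o(1)$, so $\gamma_\theta\gg1$. The choice $D_\theta=\lceil(\log\kappa)/\gamma_\theta\rceil$ gives
\[ \eps_\theta\ll\frac{A^2\log\kappa}{\kappa\log A}. \]
Since $A\asymp\eta^i$ and $i,j\ll L$, these types contribute $O(L\kappa^{-1/3}+L^{3/2}\kappa^{-1/2})=O(L\kappa^{-1/3})$.

Suppose now that $\xi(B)<1$. For either value of $T'$ we have $\xi(T')\gg B^{1/4}\xi(A)$. If $\xi(A)>B^{-1/10}$, take $D_\theta=1$, so that
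\[ \eps_\theta\ll e^{-w(T')}\ll B^{-3/20}. \]
Otherwise $w(A)/\beta\ll\xi(A)^2+B^{-1/2}\ll B^{-1/5}$, so $\gamma_\theta\ge\beta/2$. The choice $D_\theta=\lceil(\log B)/\gamma_\theta\rceil$ then gives $\eps_\theta\ll B^{-1/5}\log B$. There are $O(\log B)$ types for each $B$, and \eqref{types} follows. By enlarging $y_0$, we may assume that the sum in \eqref{types} is at most $\frac12$.

\step{Covering $\cM$.}
For a fixed power $y\ge y_0$ of $\eta$, define the nonincreasing walls
\[ f_y:=\sum_{\theta:\,B>y}(D_\theta-1)\chi_A,\qquad F_y:=\lceil3k\log y\rceil\chi_y+f_y. \]
By \eqref{types} and \eqref{wsmall}, $\langle f_y\rangle\ll\eps(y)$ and $\langle F_y\rangle\ll_y1$.

For $m\in\cM$, let $\tau_\theta$ be the number of pairs of type $\theta$ in $\mathcal T(m)$, and put $\nu_\theta:=\lfloor\tau_\theta/D_\theta\rfloor$. We have $\tau_\theta g_\theta\le\nu_\theta D_\theta g_\theta+(D_\theta-1)\chi_A$, while $g_{a,b}\le\chi_y$ for $b\le y$. So Lemma \ref{merge}(i) gives
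\begin{equation}\label{cover}
m\in\cE\Big(F_y+\sum_{\theta:\,B>y}\nu_\theta D_\theta g_\theta\Big).
\end{equation}
Take $y=y_0$ here. By \eqref{tangent} and \eqref{transfer}, the number of $m$ with a given vector $(\nu_\theta)$ is $O(|\cS|\prod_\theta\eps_\theta^{\nu_\theta})$. Summing over all vectors gives $|\cM|\ll|\cS|$.

For general $y$, call $m$ \emph{good} if $\nu_\theta=0$ whenever $B>y$. The same sum shows that all but $O(\eps(y)|\cS|)$ elements of $\cM$ are good. By \eqref{cover}, the good elements lie in $\cE(F_y)$.

\step{Conclusion.}
Let $z\ge y$ be another fixed power of $\eta$, and put $c:=\prod_{\theta:\,B>z}A^{D_\theta-1}$. The states of $\cE(F_y)$ with $c\nmid m$ form a stable set. Both $f_z$ and $F_y-f_z$ are nonincreasing. By \eqref{divide} and Lemma \ref{concave}, this set has weight
\[ Z(F_y)-Z(F_y-f_z)\le\big(e^{\langle f_z\rangle}-1\big)Z(F_y-f_z)\ll_y\eps(z)Z(0). \]
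If $m$ is good and $c\mid m$, then $m/c$ has slack $H+f_z$, and
\[ H+f_z+\sum_{(a,b)\in\mathcal T(m),\ b\le z}g_{a,b}\ge0. \]
Lemma \ref{merge}(ii) gives $m/c\in\cM_{\lfloor z^2\rfloor}$. Since $c$ does not depend on $m$, \eqref{transfer} yields
\[ |\cM|\le|\cM_{\lfloor z^2\rfloor}|+\big(O(\eps(y))+O_y(\eps(z))\big)|\cS|. \]
Let $N\to\infty$, then $z\to\infty$, and finally $y\to\infty$.
\end{proof}

\begin{prop}\label{sharp}
Fix $Y$. For $L^2\le k\le L^4$ and $N$ large in terms of $Y$, we have
\[ |\cM\setminus\cM_Y|\gg\sqrt{L^3/k}\;|\cS|, \]
with an absolute implied constant.
\end{prop}
\begin{proof}
Put $n:=\lfloor L/10\rfloor$. For $n<i\le2n<j\le3n$, let
\[ f:=g_{2^i,2^j},\qquad \cA_{ij}:=\{m:(m,2k)\in\cE(f)\}. \]
Since $2^{5n}<\sqrt N$, we have $|f|\le1$, and $\cA_{ij}\subseteq\cM$ by Lemma \ref{merge}(ii). Applying \eqref{tangent} at both $f$ and $0$ gives
\[ \langle f\rangle_f\le\log\frac{Z(f)}{Z(0)}\le\langle f\rangle_0. \]
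By \eqref{wlarge}, both bounds equal $-\frac12\log(kL)+O(1)$.

This remains true when $\lambda$ is increased by at most $1/\sigma$, since we still have $\kappa\sim k$. On that interval, $\log(Z(f)/Z(0))$ has second derivative $\Var_fK-\Var_0K\ll\sigma^2$ with respect to $\lambda$. By Taylor's theorem, its first derivative $\E_0K-\E_fK$ is $O(\sigma)$. So Lemma \ref{moments}(ii) applies to $f$ as well as to $0$, and
\[ |\cA_{ij}|\asymp|\cS|/\sqrt{kL}. \]

The intersection $\cA_{ij}\cap\cA_{i'j'}$ corresponds to the minimum of the two walls, which is
\[ \chi_{2^{\min(i,i')}}+\chi_{2^{\min(j,j')}}-\chi_{2^{\max(i+j,\,i'+j')}}. \]
By \eqref{tangent}, \eqref{wlarge} and \eqref{transfer},
\[ |\cA_{ij}\cap\cA_{i'j'}|\ll2^{-(|i-i'|+|j-j'|)/2}\,|\cS|/\sqrt{kL}. \]
The Cauchy--Schwarz inequality now gives $|\bigcup\cA_{ij}|\gg L^2|\cS|/\sqrt{kL}$.

Finally, elements of $\cM_Y$ have $H\ge0$ on $[Y+1,\sqrt N]$. Hence $\cA_{ij}\cap\cM_Y$ lies in $\cE(\chi_{Y+1}+\chi_{2^j}-\chi_{2^{i+j}})$, and has $O_Y(2^{-n}|\cS|)$ elements. This is negligible even after summing over $i$ and $j$.
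\end{proof}

The results stated in the introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
The constants $C_Y$ are nondecreasing, and they are bounded by Proposition \ref{tail}. Let $\fC:=\lim_YC_Y\ge C_4>1$. If $k/L^3\to\infty$, then Propositions \ref{truncated} and \ref{tail} give $|\cM|/|\cS|\to\fC$.

Otherwise $k\le CL^3$ along a subsequence, for some constant $C$. Along it, Propositions \ref{truncated} and \ref{sharp} give $\liminf|\cM|/|\cS|\ge C_Y+c/\sqrt C$ for every $Y$, with $c>0$ absolute. So this lower limit exceeds $\fC$. Lemma \ref{pathlem} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corV}]
For each $N$, choose $k\ge N$ so large that $M_k(N)/S_k(N)$ is within $1/N$ of its limit $V_N/W_N$, and apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logV}]
By Corollary \ref{corV}, $\log V_N=\log W_N+O(1)$. The error term in the prime number theorem is $O(xe^{-c\sqrt{\log x}})$, and it is $O(x^\Theta\log x)$ if $\zeta(s)\ne0$ for $\Re s>\Theta$ \cite[Theorems 23 and 30]{Ing}. So Proposition \ref{Wasymp} gives both estimates in terms of $I(N)$. The converse follows from Proposition \ref{converse}, applied with every $\theta\in(\Theta,1)$.

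It remains to expand $I(N)$. With $T=L/2$, \eqref{kernel} gives
\[ \frac{I(N)}{\sqrt N}=\int_{|v|\le T-\log2}\Big(G(v)+\log\frac{T-v\tanh v}{T-v}\Big)\frac{e^v\dd v}{T+v}. \]
The range $|v|>T/2$ is exponentially small in $T$, and on the rest we expand in powers of $1/T$. Put $\mu(s):=\pi/\sin(\pi s/2)$. The transforms of $G$, $1-\tanh$ and $1-\tanh^2$ are $\mu(s)/s$, $\mu(s)$ and $s\mu(s)$. The coefficients of $T^{-1}$, $T^{-2}$ and $T^{-3}$ are therefore the values at $s=1$ of
\[ \mu/s,\qquad \mu'-(\mu/s)',\qquad (\mu/s)''-\mu''+\tfrac12(s\mu)''. \]
These are $\pi$, $\pi$ and $2\pi+\pi^3/8$, and the remainder is $O(T^{-4})$.
\end{proof}

\end{document}
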